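\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title{The critical window of the random triadic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde O}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codeg}{codeg}

\begin{document}
\maketitle

\begin{abstract}
In the triadic process, a graph on $n$ vertices grows from a spanning star by closing every two-edge path whose vertices form a triple of the random 3-uniform hypergraph $H(n,p)$. Kor\'andi, Peled and Sudakov showed that the threshold for reaching the complete graph is $(1+o(1))\frac{1}{2\sqrt n}$. We determine the location, width and shape of the critical window: for $p=\frac{1}{2\sqrt n}-\frac{5}{16n}+xn^{-5/4}$ the probability of reaching the complete graph tends to $\Phi(\sqrt2\,x)$, where $\Phi$ is the standard normal distribution function. We also find the limit law of the final number of edges. Finally, we confirm their prediction that no fixed starting tree has an asymptotically smaller threshold than the star.
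\end{abstract}

\section{Introduction}

Two people with a common friend are likely to become friends themselves. Kor\'andi, Peled and Sudakov \cite{KPS} introduced the following model of this effect. Let $H=H(n,p)$ contain each triple of $[n]$ independently with probability $p$, and let $G_0$ be a graph on $[n]$. The {\em triadic process} starts from $G_0$, and whenever $uz$ and $zv$ are edges and $uzv\in H$, it adds the edge $uv$. The final graph is the same for every order of additions. If it is complete, the process is said to {\em propagate}. Unless stated otherwise, $G_0$ is the spanning star with center $v_0$.

The main theorem of \cite{KPS} says that for $p=c/\sqrt n$ with $c$ constant, the process propagates whp if $c>\frac12$, and ends with $O(n^{3/2})$ edges whp if $c<\frac12$. (Here {\em whp} means with probability $1-o(1)$ as $n\to\infty$.) Our first result describes the transition between these two regimes.

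\begin{THM}\label{thm:main}
Fix a real number $x$, and let
\[ p=\frac{1}{2\sqrt n}-\frac{5}{16n}+\frac{x}{n^{5/4}}. \]
\begin{enumerate}
\item The probability that the triadic process propagates tends to $\Phi(\sqrt2\,x)$.
\item For every fixed $\lambda\ge0$, the probability that it ends with at most $\frac12n^{3/2}-\lambda n^{9/8}$ edges tends to $1-\Phi\big(\sqrt2\,(x+\lambda^2)\big)$.
\end{enumerate}
\end{THM}

The final graph is increasing in $H$, so letting $x\to\pm\infty$ gives the following. In particular, the process propagates whp in the case $c=\frac12$, which \cite{KPS} leaves open.

\begin{COR}
Let $p=\frac{1}{2\sqrt n}-\frac an$ for a constant $a$. The process propagates whp if $a<\frac5{16}$, and ends with at most $\frac12n^{3/2}$ edges whp if $a>\frac5{16}$.
\end{COR}

In their concluding remarks, Kor\'andi, Peled and Sudakov predicted that the lower bound on the threshold remains valid when the star is replaced by any fixed tree. Our second result proves this.

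\begin{THM}\label{thm:tree}
Let $p=c/\sqrt n$ for a constant $c<\frac12$, and let $G_0$ be any tree on $[n]$ that does not depend on $H$. Then whp the triadic process started from $G_0$ ends with at most $n^{3/2}$ edges.
\end{THM}

The theorem of \cite{KPS} has been extended in several directions. Morrison and Noel \cite{MN} proved a sharp threshold for bootstrap percolation in random subhypergraphs of nearly regular hypergraphs, with a random initial set. Tian and Yang \cite{TY1,TY2} found the final size of the triadic process for $p=o(n^{-1/2})$, and studied a version that requires several common neighbors. None of these results locates the threshold more precisely than up to a factor $1+o(1)$. The closest precedent for Theorem~\ref{thm:main} is the Gaussian window that Janson, {\L}uczak, Turova and Vallier \cite{JLTV} found for $r$-neighbor bootstrap percolation on $G(n,p)$. As in their work, the outcome is decided by the fluctuation of the number of successes at a bottleneck. Here the main difficulty is that the local structure of the evolving graph moves the bottleneck by much more than the width of the window.

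The process is also related to random 2-complexes. If it propagates from some tree, then the complex with complete 1-skeleton and face set $H$ is simply connected \cite{KPS}. By the theorem of Babson, Hoffman and Kahle \cite{BHK}, whp no tree propagates when $p\le n^{-1/2-\eps}$. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii \cite{CPSTZ} treat the corresponding problem for the triangles of $G(n,p)$, and sketch an analogue for $H(n,p)$. It covers all trees of small diameter simultaneously, up to a constant factor in $p$. Theorem~\ref{thm:tree} concerns one tree at a time, but allows any tree and has the sharp constant. For simple connectivity itself, Luria and Peled \cite{LP} proved the smaller upper bound $(1+o(1))(256n/27)^{-1/2}$ on the threshold, which we do not improve.

\subsection{Proof outline}

Following \cite{KPS}, we reveal a triple only when the process needs it. We do not use differential equations. Instead, we note that the adjacency matrix satisfies a quadratic recursion whose noise term is a matrix martingale. In the first phase, which lasts until the average degree reaches $1.2\sqrt n$, this recursion keeps the graph nearly regular and its nontrivial eigenvalues small. Near the bottleneck at average degree $\sqrt n$ we count short closed walks, and obtain a precise formula for the number of triples that remain to be revealed. In the second phase, a process that has passed the bottleneck reaches the complete graph by an expansion argument. Theorem~\ref{thm:tree} has a separate proof, based on weighted degrees.

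Section~\ref{sec:eq} sets up the recursion, and Section~\ref{sec:calc} contains the calculations for the first phase. Theorem~\ref{thm:main} is proved in Section~\ref{sec:two} and Theorem~\ref{thm:tree} in Section~\ref{sec:tree}. Section~\ref{sec:last} lists some open problems.

\medskip
Notations: We write $\tO(f)$ for $O(f\log^Cn)$ with some constant $C$. All asymptotic estimates are uniform over the rounds and vertices under discussion. The symbols $\one$, $J$ and $I$ denote the all-ones vector, the all-ones matrix and the identity. We use $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. For a matrix $B$, the sum of its entries is $\Sigma(B)$ and the vector of its diagonal entries is $\dg B$. Absolute values and inequalities of vectors and matrices are entrywise.

\section{The matrix equation}\label{sec:eq}

We run the process in rounds, from an arbitrary graph $G_0$. Round $t\ge1$ treats the non-edges $uv$ of $G_{t-1}$ in a fixed order. For each of them we go through the triples $uzv$ not yet examined for $uv$, where $z$ is a common neighbor of $u$ and $v$ in $G_{t-1}$. We {\em sample} these triples {\em for $uv$} one at a time, that is, we check whether they lie in $H$. At the first success we add $uv$ and move to the next pair. The graph at the end of the round is $G_t$. If $G_t=G_{t-1}$, then this is the final graph.

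When a triple is sampled for $uv$, its other two pairs are already edges, so it is never sampled again. Thus the successive outcomes $\omega_1,\omega_2,\ldots$ are independent Bernoulli$(p)$ variables, and the pair $e_i$ of the $i$th sample is determined by $\omega_1,\ldots,\omega_{i-1}$. After the process ends we extend the sequence by independent Bernoulli$(p)$ variables that belong to no pair.

From now until the end of Section~\ref{sec:two}, $G_0$ is the star and $p$ is as in Theorem~\ref{thm:main}. Put $V=[n]\setminus\{v_0\}$ and $m=n-1$. Matrices are indexed by $V$, and degrees are taken inside $V$. Let $A_t$ be the adjacency matrix of $G_t[V]$, with maximum degree $\Delta_t$ and average degree $d_t$. Define
\[ Z_t=A_t-\frac{d_t}{m}J,\qquad \delta_t=Z_t\one,\qquad X_t=J+A_t^2-I-\diag(A_t\one). \]
So $\delta_t$ lists the deviations of the degrees from $d_t$. The matrix $X_t$ has zero diagonal, and its other entries are the codegrees in $G_t$, counting $v_0$.

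Let $T_t(u,v)$ be the number of triples sampled for $uv$ in the first $t$ rounds. Then $T_t\le X_{t-1}$, with equality on the non-edges of $G_t$. With
\[ M_t=A_t-pT_t \qquad\text{and}\qquad D_t=p(X_{t-1}-T_t) \]
we have the exact recursion
\begin{equation}\label{eq:rec}
A_t=pX_{t-1}+M_t-D_t .
\end{equation}
The entry of $M_t$ at a pair $e$ is the sum of $\omega_i-p$ over the samples for $e$. The matrix $D_t$ is nonnegative and supported on the edges. It accounts for the triples we skipped because their missing edge had already been added.

We measure the activity of the process by
\[ \rho_t=\frac pm\,\Sigma(X_t-X_{t-1}). \]
Clearly $\rho_t\ge0$, and $\rho_t=0$ if $G_t=G_{t-1}$. Since $\Sigma(X_t)=m(m-1)+md_t^2+\|\delta_t\|^2-md_t$, summing the entries in \eqref{eq:rec} gives
\begin{equation}\label{eq:rho}
\rho_t=p\Big(d_t-\frac1{2p}\Big)^2+\Big(pm-\frac1{4p}\Big)-p+\frac{p\|\delta_t\|^2}{m}-pd_t-\frac{\Sigma(D_t)}m+\frac{\Sigma(M_t)}m .
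\end{equation}
For our value of $p$,
\begin{equation}\label{eq:p}
\frac1{2p}=\sqrt n+O(1)\qquad\text{and}\qquad pm-\frac1{4p}=-\frac58+2xn^{-1/4}+O(n^{-1/2}).
\end{equation}

Here is an informal reading of \eqref{eq:rho}. The process is closest to stopping when $d_t\approx\sqrt n$. At that point $p\|\delta_t\|^2/m$, $pd_t$ and $\Sigma(D_t)/m$ turn out to be close to $2$, $\frac12$ and $\frac78$. Together they contribute $2-\frac12-\frac78=\frac58$, which explains the term $-\frac5{16n}$ in $p$. What is left has order $n^{-1/4}$, and its random part $\Sigma(M_t)/m$ is governed by
\[ \zeta=-n^{-3/4}\sum_{i\le n^2}(\omega_i-p). \]
By the central limit theorem, $\zeta$ converges in distribution to a normal variable with mean $0$ and variance $\frac12$. To make this picture rigorous we must estimate all three terms with error $o(n^{-1/4})$.

\section{Calculations}\label{sec:calc}

Let $t_0$ be the first round with $d_t\ge1.2\sqrt n$, and let $t_0=\infty$ if there is none. This section proves the following description of the first phase.

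\begin{PROP}\label{prop:main}
With high probability the following hold for all rounds $1\le t\le t_0$.
\begin{enumerate}
\item[(a)] $\Delta_t\le1.3\sqrt n$, and all entries of $X_t$ are $O(\log n)$.
\item[(b)] $\|Z_t\|=\tO(n^{1/4})$ and $\|\delta_t\|_\infty=\tO(n^{1/4})$.
\item[(c)] $d_t=pm+pd_{t-1}^2+\tO(1)$.
\item[(d)] Let $K$ be any constant. If $|d_t-\sqrt n|\le n^{1/4}\log^Kn$ and $d_t=\sqrt n+sn^{1/8}$, then
\[ (1+o(1))\,n^{1/4}\rho_t=\frac{s^2}2+2(x-\zeta)+o(1+s^2). \]
\end{enumerate}
\end{PROP}

\subsection{Tools}

The first lemma is a standard consequence of the exponential martingale method (compare \cite{Fr}). It holds for any $G_0$ and $p$.

\begin{LEMMA}\label{lem:mart}
Let $0<\eps\le1$ and $W>0$, and let $w_i\in[0,W]$ be determined by $\omega_1,\ldots,\omega_{i-1}$. With probability at least $1-2n^{-10}$, for all $j$ we have
\[ \Big|\sum_{i\le j}w_i(\omega_i-p)\Big|\le\eps p\sum_{i\le j}w_i+\frac{10W\log n}{\eps}. \]
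\end{LEMMA}
\begin{proof}
Let $\mu=\pm\eps/W$. The conditional expectation of $e^{\mu w_i(\omega_i-p)}$ is at most $e^{p\mu^2w_i^2}\le e^{|\mu|\eps pw_i}$. Hence $\exp\sum_{i\le j}\big(\mu w_i(\omega_i-p)-|\mu|\eps pw_i\big)$ is a nonnegative supermartingale starting at $1$. The probability that it ever exceeds $n^{10}$ is at most $n^{-10}$.
\end{proof}

We will apply this lemma to $O(n^2)$ choices of $(w_i)$ and $\eps$, and we assume that all these inequalities hold.

Next we use Tropp's matrix Freedman inequality \cite[Theorem 1.2]{Tr}, in its two-sided form. Let $Y_j$ be a martingale of symmetric $m\times m$ matrices with $Y_0=0$ and differences $U_i$ of norm at most $1$. Let $W_j$ be the sum of the conditional expectations of $U_i^2$ over $i\le j$. Then
\[ \Prb\big[\exists j:\ \|Y_j\|\ge a,\ \|W_j\|\le\sigma^2\big]\le2m\exp\Big(-\frac{a^2/2}{\sigma^2+a/3}\Big). \]
The matrix $M$, updated after each sample, is such a martingale, and for it $W_j=p(1-p)\diag(T\one)$. So we may assume that
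\begin{equation}\label{eq:M}
\|M_t\|\le n^{1/4}\log^2n\quad\text{whenever all row sums of $T_t$ are at most $n\log n$.}
\end{equation}

The last tool is a discrete version of the usual second moment bound for iterated martingale integrals. Put $\ell=\lceil\log^2n\rceil$. Let $\widehat M_e(j)$ be the sum of $\omega_i-p$ over those $i\le j$ that are among the first $\ell$ samples for the pair $e$. Then $\widehat M$ agrees with $M$ as long as the codegrees are $O(\log n)$.

\begin{LEMMA}\label{lem:poly}
Let $P$ be a homogeneous multilinear polynomial of degree $k$ in variables indexed by the pairs, and let $\|P\|^2$ be the sum of the squares of its coefficients. Then
\[ \Exp\sup_jP(\widehat M(j))^2\le k!\,(4p\ell)^k\|P\|^2. \]
\end{LEMMA}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Each sample changes at most one variable. So $P(\widehat M(j))$ is a martingale, whose $i$th difference is either $0$ or $(\omega_i-p)\,\partial_{e_i}P(\widehat M(i-1))$. Every pair contributes at most $\ell$ such differences. By Doob's inequality and the orthogonality of the differences,
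\[ \Exp\sup_jP(\widehat M(j))^2\le4p\ell\sum_e\Exp\sup_j\big(\partial_eP(\widehat M(j))\big)^2. \]
Now apply the induction hypothesis and $\sum_e\|\partial_eP\|^2=k\|P\|^2$.
\end{proof}

Suppose $k$ is fixed and $P$ has $O(N)$ monomials with bounded coefficients. By Markov's inequality, whp $\sup_j|P(\widehat M(j))|=\tO(\sqrt{Np^k})$. For a family $(P_v)_{v\in V}$ of such polynomials, whp the same bound holds on average over $v$. We will use these facts a bounded number of times.

\subsection{Codegrees}

Call round $t$ {\em tame} if $\Delta_t\le1.3\sqrt n$. The tame rounds form an initial segment, and in each of them $p\Delta_t\le\frac23$.

\begin{CLAIM}\label{cl:codeg}
With high probability, all entries of $X_t$ are $O(\log n)$ in every tame round.
\end{CLAIM}
\begin{proof}
The graph $G_1[V]$ is distributed as $G(m,p)$. By the Chernoff bound, whp its degrees are $(\frac12+o(1))\sqrt n$ and its codegrees are $O(\log n)$. Let $t\ge1$ be tame and put $A'=A_t-A_1$, so the row sums of $A'$ are at most $0.81\sqrt n$. Let $a$ and $b$ be the largest off-diagonal entries of $A_1A'$ and $(A')^2$. It suffices to show that $a,b=O(\log n)$. Note that at most $(A_t^2)_{zv}$ triples were sampled for a pair $zv$ in rounds $2,\ldots,t$.

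Fix $u\ne v$. The entry $(A_1A')_{uv}$ counts the successes among the samples after round $1$ for pairs $zv$ with $uz\in G_1[V]$. The number of these samples is at most
\[ (A_1A_t^2)_{uv}=\sum_{w}(A_1A_t)_{uw}(A_t)_{wv}\le\Delta_t\big(a+O(\log n)\big), \]
where the term $w=u$ contributes at most $\Delta_t$. Lemma~\ref{lem:mart} with $\eps=0.1$ gives $a\le1.1\cdot\frac23a+O(\log n)$. Hence $a=O(\log n)$.

Next consider the samples after round $1$ for a pair $uz$ such that $zv$ has already been added after round $1$, together with the analogous samples with $u$ and $v$ exchanged. Their successes are counted by $((A')^2)_{uv}$. There are at most $2\cdot0.81\sqrt n\,(b+2a+O(\log n))$ such samples. Thus $b\le0.9b+O(\log n)$, again by Lemma~\ref{lem:mart} with $\eps=0.1$.
\end{proof}

\subsection{Degrees and eigenvalues}

\begin{CLAIM}\label{cl:rough}
Suppose that $\Delta_{t-1}=O(\sqrt n)$ and that the entries of $X_{t-1}$ are $O(\log n)$. Then $\|M_t\|$ and $\|M_t\one\|_\infty$ are $\tO(n^{1/4})$, $\Sigma(M_t)=\tO(n^{3/4})$, and the row sums of $D_t$ are $\tO(1)$. Moreover,
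\[ A_t=pJ+pA_{t-1}^2+\mE_t,\qquad\text{where}\quad\|\mE_t\|,\ \|\mE_t\one\|_\infty=\tO(n^{1/4})\quad\text{and}\quad\Sigma(\mE_t)=\tO(n). \]
\end{CLAIM}
\begin{proof}
The row sums of $T_t$ are at most $m+\Delta_{t-1}^2=O(n)$. The bounds on $M_t$ follow from \eqref{eq:M} and from Lemma~\ref{lem:mart}, with $\eps=n^{-1/4}$ for each row and $\eps=n^{-3/4}$ for the total. In particular $\Delta_t=O(\sqrt n)$. The entries of $D_t$ are $\tO(p)$ and supported on edges, so its row sums, and hence its norm, are $\tO(1)$. Finally, $p(J+A_{t-1}^2-X_{t-1})$ is diagonal with bounded entries. Now use \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)--(c)]
We first prove (b) and (c) for all tame rounds. The linear map $B\mapsto B-\Sigma(B)J/m^2$ at most doubles the operator norm, and it sends $A_t$ to $Z_t$. Dropping the index $t-1$, we have
\[ A^2=\frac{d^2}mJ+\frac dm(\one\delta^\top+\delta\one^\top)+Z^2. \]
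The map kills the first term. As $\delta\perp\one$, it fixes the second, whose norm is $d\|\delta\|/\sqrt m\le d\|Z\|$. So Claim~\ref{cl:rough} gives
\[ \|Z_t\|\le\tfrac23\|Z_{t-1}\|+2p\|Z_{t-1}\|^2+2\|\mE_t\|. \]
If $\Lambda=\tO(n^{1/4})$ is a common bound on the norms $\|\mE_t\|$, then $\|Z_t\|\le7\Lambda$ by induction from $Z_0=0$. It follows that $\|\delta_t\|^2=\tO(n^{3/2})$ and $\|\delta_t\|_1=\tO(n^{5/4})$. Summing the entries in Claim~\ref{cl:rough}, with $\Sigma(A^2)=md^2+\|\delta\|^2$, gives (c).

Multiplying the same equation by $\one$ and subtracting (c), we get, entrywise,
\[ \delta_t=pd_{t-1}\delta_{t-1}+pA_{t-1}\delta_{t-1}+\tO(n^{1/4}). \]
The matrices $A_r$ increase with $r$. Hence for every $t'\le t$,
\[ |\delta_{t'}|\le\sum_{r<t'}(2/3)^{t'-1-r}\,pA_t|\delta_r|+\tO(n^{1/4}). \]
Substitute this inequality into itself, and recall that $pA_t$ has row sums below $1$. This bounds $|\delta_t|$ by $\tO(n^{1/4})$ plus a nonnegative combination of the vectors $p^2A_t^2|\delta_r|$, with total weight at most $9$. By Claim~\ref{cl:codeg}, each entry of $p^2A_t^2|\delta_r|$ is at most
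\[ p^2\big(\Delta_t^2+O(\log n)\|\delta_r\|_1\big)=\tO(n^{1/4}). \]
This proves (b).

It remains to check that every round $t\le t_0$ is tame. If $t-1<t_0$ is tame, then $\Delta_{t-1}\le1.21\sqrt n$ by (b). Claim~\ref{cl:rough} then gives $\Delta_t\le pm+p\Delta_{t-1}^2+\tO(n^{1/4})<1.3\sqrt n$.
\end{proof}

\subsection{Closed walks}

For the rest of this section we fix a round $t$ as in Proposition~\ref{prop:main}(d) and omit the index $t$. Put
\[ q=\frac dm,\qquad\theta=pd,\qquad\xi=M\one,\qquad Q=X_t-X_{t-1},\qquad E=p(X-T)=pQ+D. \]
Also put $\varphi=(1+|d-\sqrt n|)/\sqrt n$, so that $\theta=\frac12+O(\varphi)$.

By \eqref{eq:rho}, \eqref{eq:p} and the estimates above, $\rho=\tO(1)$. Therefore $\Sigma(E)=\tO(n)$. The entries of $E$ are nonnegative and $\tO(p)$, so $\|E\|_F=\tO(n^{1/4})$. Substituting $A=qJ+Z$ into $A=pX+M-E$ gives
\begin{equation}\label{eq:S}
S:=Z-F=M+R,\qquad\text{where}\quad F=pZ^2-\theta I,\quad R=L-E-p(I+\diag\delta),
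\end{equation}
and
\[ L=\frac{pm+pd^2-d}{m}J+pq(\one\delta^\top+\delta\one^\top). \]
Here $pm+pd^2-d=\tO(1)$, so $L$ has rank at most $2$ and norm $\tO(n^{1/4})$. Consequently
\[ \|F\|=\tO(1),\qquad\|R\|_F=\tO(n^{1/4}),\qquad\|S\|=\tO(n^{1/4}). \]

We will need both local and global control of our error terms. Write $\mB(\alpha)$ for a vector $y$ with
\[ \|y\|_1=\tO(\alpha n^{3/4})\qquad\text{and}\qquad|\one^\top y|=\tO(\alpha n^{1/2}). \]
For example, $\delta$ and $\xi$ are $\mB(n^{1/2})$. Every vector with $\|y\|_1=\tO(\alpha n^{1/2})$ is $\mB(\alpha)$. In particular, so is the diagonal of a matrix of norm $\tO(\alpha n^{-1/2})$.

The entries of $M$ are at most $1$ in absolute value, and $|M-A|\le\tO(p)J$. It follows that $|M|$ has row sums $\tO(n^{1/2})$ and that the off-diagonal entries of $|M|^2$ are $\tO(1)$. It also follows that
\[ \dg M^2=d\one+g,\qquad\text{where } g_v=\delta_v+\tO(1). \]
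Thus $\|g\|_\infty=\tO(n^{1/4})$ and $\one^\top g=\tO(n)$.

\begin{CLAIM}\label{cl:Mwalks}
We have $\dg M^3=\mB(n^{1/2})$, $\dg M^4=2d^2\one+\mB(n)$ and $\tr M^5=\tO(n^2)$. Also, $\|\xi\|^2=md+\tO(n)$ and $\xi^\top M\xi=\tO(n^{3/2})$.
\end{CLAIM}
\begin{proof}
Each quantity is a sum over walks. The walks without repeated vertices (apart from the two ends of a closed walk) form a multilinear polynomial, to which we apply Lemma~\ref{lem:poly}.

All closed 3-walks are triangles. So $(M^3)_{vv}$ is $\tO(n^{1/4})$ on average over $v$, and $\tr M^3=\tO(n^{3/4})$.

The 4-cycles contribute $\tO(n^{1/2})$ to $(M^4)_{vv}$ on average. The other closed 4-walks contribute
\[ (M^2)_{vv}^2+\sum_uM_{vu}^2(M^2)_{uu}-\sum_uM_{vu}^4=2d^2+3dg_v+\sum_uM_{vu}^2g_u+\tO(n^{1/2}). \]
The vector $3dg$ is $\mB(n)$. So is the vector with entries $\sum_uM_{vu}^2g_u$, because these are $\tO(n^{3/4})$ and add up to $\sum_u(d+g_u)g_u=\tO(n^{3/2})$.

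The 5-cycles contribute $\tO(n^{5/4})$ to $\tr M^5$. Any other closed 5-walk splits at some vertex into a closed 2-walk and a closed 3-walk. These walks contribute at most $5\sum_v(|M|^2)_{vv}(|M|^3)_{vv}=\tO(n^2)$ in absolute value.

Next, $\|\xi\|^2=\Sigma(M^2)$ is the sum of $\tr M^2=md+\tO(n)$ and of the contribution $\tO(n)$ of the two-edge paths.

Finally, $\xi^\top M\xi=\Sigma(M^3)$ is a sum over walks $u_1u_2u_3u_4$. The paths give $\tO(n^{5/4})$, and the walks with $u_1=u_4$ give $\tr M^3$. The walks with $u_1=u_3$ give $\sum_u(d+g_u)\xi_u=\tO(n^{3/2})$, and so do those with $u_2=u_4$. The walks satisfying both equalities give $\sum_{u,v}M_{uv}^3=\tO(n^{3/2})$.
\end{proof}

\begin{CLAIM}\label{cl:Awalks}
We have
\[ \dg A^3=\Big(\frac{d^3}m+3pd^2\Big)\one+\mB(n^{1/2})\qquad\text{and}\qquad\dg A^4=\Big(\frac{d^4}m+2d^2\Big)\one+\mB(n). \]
\end{CLAIM}
\begin{proof}
We transfer Claim~\ref{cl:Mwalks} from $M$ to $S$, then to $Z$, and then to $A$.

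Writing $S^k-M^k=\sum_{i<k}S^iRM^{k-1-i}$, we see that
\[ \|\dg(S^k-M^k)\|_1\le\sqrt m\,\|S^k-M^k\|_F=\tO(n^{(k+2)/4}). \]
Hence $\dg S^4=2d^2\one+\mB(n)$, $\tr S^5=\tO(n^2)$ and $\|\dg S^3\|_1=\tO(n^{5/4})$. Moreover, $\tr S^3=\tr M^3+3\tr(M^2R)+\tO(n^{3/4})$. We bound $\tr(M^2R)$ term by term. We have $\tr(M^2L)=\tO(n^{3/4})$ because $L$ has rank at most $2$. We have $\tr(M^2E)=\tO(\Sigma(E))=\tO(n)$ because $E$ has zero diagonal. The diagonal part of $R$ contributes $-p\sum_v(d+g_v)(1+\delta_v)=\tO(n)$. Therefore $\dg S^3=\mB(n^{1/2})$.

Since $S=Z-F$, we have $\|S^k-Z^k\|=\tO(n^{(k-1)/4})$. This gives $\tr Z^3=\tO(n^{3/2})$ and $\tr Z^5=\tO(n^2)$, and clearly $\tr Z=-d$. Together with $\|Z\|=\tO(n^{1/4})$, these bounds show that
\begin{equation}\label{eq:odd}
\dg Z^k=\mB(n^{(k+1)/4})\qquad\text{for }k=1,3,5.
\end{equation}
The matrices $Z$ and $F$ commute. So $S^4$ differs from $Z^4-4(pZ^5-\theta Z^3)$ by a matrix of norm $\tO(n^{1/2})$, and \eqref{eq:odd} yields $\dg Z^4=2d^2\one+\mB(n)$. Similarly,
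\[ S^3=Z^3-3(pZ^4-\theta Z^2)+3(p^2Z^5-2p\theta Z^3+\theta^2Z)-F^3. \]
The last two terms have diagonal $\mB(n^{1/2})$. Since $(Z^2)_{vv}=d+\delta_v+O(1)$, we conclude that
\[ \dg Z^3=3(2pd^2-\theta d)\one+\mB(n^{1/2})=3pd^2\one+\mB(n^{1/2}). \]

Finally, expand $A^k=(qJ+Z)^k$ for $k=3,4$. The diagonal of $(qJ)^k$ is $(d^k/m)\one$. A product with $j$ factors $Z$, where $1\le j<k$, has rank at most $1$ and norm $\tO(n^{k/2-j/4})$. This also bounds the $\ell_1$-norm of its diagonal. If $j=1$, its trace is a multiple of $\Sigma(Z)=0$. So all these products have diagonal $\mB(n^{k/2-1})$.
\end{proof}

\subsection{Skipped triples}

\begin{CLAIM}\label{cl:D}
There is a number $\kappa=\frac78+O(\varphi)$ such that $D\one=\kappa\one+\mB(1)$.
\end{CLAIM}
\begin{proof}
Give the $k$th sample for each pair the weight $\min(k,\ell)$, which equals $k$ up to round $t$. Let $M'_{uv}$ be the weighted sum of $\omega_i-p$ over the samples for $uv$ in the first $t$ rounds. A successful sample is the last one for its pair, so $M'_{uv}=A_{uv}T_{uv}-p\binom{T_{uv}+1}2$. As in Claim~\ref{cl:rough}, Lemma~\ref{lem:mart} gives $\|M'\one\|_\infty=\tO(n^{1/4})$ and $\Sigma(M')=\tO(n^{3/4})$. Thus $M'\one=\mB(n^{1/2})$. Since $D$ is supported on the edges,
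\[ \frac{(D\one)_v}p=\sum_uA_{uv}(X_{uv}-Q_{uv})-p\sum_u\binom{T_{uv}+1}2-(M'\one)_v. \]

Replacing $T$ by $X$ here changes the vector by $\tO(\Sigma(E))=\tO(n)$ in $\ell_1$-norm. Dropping $Q$ also changes it by $\tO(n)$. Indeed, $\sum_{u,v}A_{uv}Q_{uv}$ is at most a constant times the number of triangles of $G_t[V]$ with an edge added in round $t$. Every edge lies in $O(\log n)$ triangles. Every new edge lies in $\Omega(\sqrt n)$ two-edge paths counted by $\Sigma(Q)=m\rho/p$, so there are $O(m\rho)=\tO(n)$ new edges.

We are left with two sums. The first is $\sum_uA_{uv}X_{uv}=d+\delta_v+(A^3)_{vv}$. The second is
\begin{align*}
\sum_u\binom{X_{uv}+1}2&=\frac12\sum_{u\ne v}\big((A^2)_{uv}^2+3(A^2)_{uv}+2\big)\\
&=\frac12\big((A^4)_{vv}-(d+\delta_v)^2+3(A^2\one)_v\big)+m+O(n^{1/2}).
\end{align*}
The vector with entries $(d+\delta_v)^2$ and the vector $A^2\one=d^2\one+d\delta+A\delta$ are both $d^2\one+\mB(n)$. By Claim~\ref{cl:Awalks}, $D\one=\kappa\one+\mB(1)$ with
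\[ \kappa=p\Big(d+\frac{d^3}m+3pd^2\Big)-\frac{p^2}2\Big(\frac{d^4}m+4d^2+2m\Big)=\frac74-\frac78+O(\varphi).\qedhere \]
\end{proof}

\subsection{The variance of the degrees}

\begin{CLAIM}\label{cl:var}
$(1-\theta)^2\|\delta\|^2=md+\tO(\Gamma)$, where $\Gamma=n+\rho n^{5/4}$.
\end{CLAIM}
\begin{proof}
Let $r=(1-\theta)\delta-\xi$. Multiply $A=pX+M-E$ by $\one$, and use $A^2\one=d^2\one+d\delta+Z\delta$. This gives
\[ r=pZ\delta+\gamma\one+r',\qquad\text{where}\quad r'=-p\delta-pQ\one-(D\one-\kappa\one) \]
and $\gamma=p(m-1+d^2-d)-d-\kappa=\tO(1)$. By Claim~\ref{cl:D}, $\|r'\|_1\le\tO(n^{3/4})+m\rho$. Both $r$ and $\xi$ have entries $\tO(n^{1/4})$ and sum $\tO(n^{3/4})$. Hence
\[ \|r\|^2=p\,r^\top Z\delta+\tO(\Gamma)\qquad\text{and}\qquad\xi^\top r=p\,\xi^\top Z\delta+\tO(\Gamma). \]
As $\|pZ\delta\|=\tO(n^{1/2})$, the first identity implies $\|r\|^2=\tO(\Gamma)$. In the second, we substitute $\delta=(\xi+r)/(1-\theta)$ and note that $|p\,\xi^\top Zr|=\tO(n^{1/2})\|r\|=\tO(\Gamma)$.

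To bound $\xi^\top Z\xi$, write $Z=M+F+R$ as in \eqref{eq:S}. Claim~\ref{cl:Mwalks} gives $\xi^\top M\xi=\tO(n^{3/2})$. The matrices $F$ and $p(I+\diag\delta)$ have norm $\tO(1)$, so they contribute $\tO(\|\xi\|^2)=\tO(n^{3/2})$. Also, $|\xi^\top E\xi|\le\|\xi\|_\infty^2\Sigma(E)=\tO(n^{3/2})$, and $\xi^\top L\xi=\tO(n^{5/4})$ because $\one^\top\xi=\tO(n^{3/4})$. So $p\,\xi^\top Z\xi=\tO(n)$, and therefore $\xi^\top r=\tO(\Gamma)$. We conclude that $\|\xi+r\|^2=\|\xi\|^2+\tO(\Gamma)=md+\tO(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(d)]
Claims~\ref{cl:var} and~\ref{cl:D} give
\[ \frac{p\|\delta\|^2}m=2+O(\varphi)+\tO(n^{-1/2}+\rho n^{-1/4})\qquad\text{and}\qquad\frac{\Sigma(D)}m=\frac78+O(\varphi)+\tO(n^{-1/2}). \]
When we insert these and \eqref{eq:p} into \eqref{eq:rho}, the constant terms cancel, leaving
\[ (1+o(1))\rho=p\Big(d-\frac1{2p}\Big)^2+2xn^{-1/4}+\frac{\Sigma(M)}m+O(\varphi)+\tO(n^{-1/2}). \]
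The first term on the right is $n^{-1/4}\big(s^2/2+o(1+s^2)\big)$, and $\varphi=n^{-1/4}\cdot o(1+s^2)$.

Let $N$ be the number of samples in the first $t$ rounds. Then $\Sigma(M)=2\sum_{i\le N}(\omega_i-p)$. Also $2pN=md-\Sigma(M)$, so $N=n^2+\tO(n^{7/4})$. By Kolmogorov's maximal inequality, whp all partial sums $\sum_{i\le j}(\omega_i-p)$ with $|j-n^2|\le n^{1.8}$ are within $n^{0.7}$ of $-\zeta n^{3/4}$. Hence $\Sigma(M)/m=(-2\zeta+o(1))n^{-1/4}$, which completes the proof.
\end{proof}

\section{The second phase}\label{sec:two}

We now show that the sign of $x-\zeta$ decides the outcome. Fix $\eps>0$, and assume that the high probability events of Section~\ref{sec:calc} hold. We will use the following observation twice. If $t\le t_0$ and $G_t=G_{t-1}$, then Proposition~\ref{prop:main}(c) and \eqref{eq:p} give $p(d_t-\frac1{2p})^2=\tO(1)$. So part (d) applies with a suitable constant $K$, and as $\rho_t=0$ we get
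\begin{equation}\label{eq:stop}
(1+o(1))s^2=4(\zeta-x)+o(1),\qquad\text{where } d_t=\sqrt n+sn^{1/8}.
\end{equation}

\subsection{The lower bound}

\begin{LEMMA}\label{lem:lower}
If $x+\eps\le\zeta\le1/\eps$, then the final graph has $\frac12n^{3/2}-\big(\sqrt{\zeta-x}+o(1)\big)n^{9/8}$ edges.
\end{LEMMA}
\begin{proof}
Suppose that $d_t\ge\sqrt n$ in some round, and take the first such $t$. Then $t\le t_0$, and Proposition~\ref{prop:main}(c) gives $d_t\le pm+pn+\tO(1)=\sqrt n+\tO(1)$. So part (d) applies with $s=o(1)$. It gives $\rho_t<0$, which is impossible.

Thus $d_t<\sqrt n$ in all rounds, and $t_0=\infty$. In a round with $G_t=G_{t-1}$, equation \eqref{eq:stop} gives $s=-2\sqrt{\zeta-x}+o(1)$. The graph $G_t$ has $m+md_t/2=\frac12n^{3/2}+\frac s2n^{9/8}+O(n)$ edges.
\end{proof}

\subsection{The upper bound}

\begin{LEMMA}\label{lem:upper}
If $\zeta\le x-\eps$, then the process propagates.
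\end{LEMMA}
\begin{proof}
Equation \eqref{eq:stop} cannot hold, so $t_0$ is finite. Let $a_0=d_{t_0}/\sqrt n\in[1.2,1.3]$ and $a_{k+1}=(1+a_k^2)/2$. This sequence grows by at least $0.02$ in each step. Let $k^*\le1000$ be the first index with $a_{k^*}\ge20$.

We claim that for $k\le k^*$ and $t=t_0+k$, all degrees in $G_t[V]$ are $(a_k+o(1))\sqrt n$, all codegrees are $O(\log n)$, and $\|A_t-a_kJ/\sqrt n\|=o(\sqrt n)$. For $k=0$ this follows from Proposition~\ref{prop:main}. In the induction step, the first and third assertions follow from Claim~\ref{cl:rough}. For the second, fix $u\ne v$ and consider the samples whose success would create a common neighbor of $u$ and $v$. Up to round $t$ there are at most $2\Delta_t\max X_{t-1}=O(\sqrt n\log n)$ of them. By Lemma~\ref{lem:mart}, $O(\log n)$ of them succeed.

Put $a=a_{k^*}$ and $G^*=G_{t_0+k^*}[V]$. Fix $v\in V$ and let $N\subseteq V$ be its neighborhood in the final graph, so $|N|\ge\sqrt n$. Suppose that $|N|\le0.6n$. By the degree and norm estimates, the number of edges of $G^*$ between $N$ and $V\setminus N$ is at least
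\[ (a-o(1))\sqrt n\,|N|-\frac{a|N|^2}{\sqrt n}\ge7.9\sqrt n\,|N|. \]
At most $|N|$ of them end at $v$. For every other such edge $zu$, where $z\in N$, the triple $vzu$ was sampled for the non-edge $vu$. So at least $7\sqrt n\,|N|$ samples were taken for pairs containing $v$, and exactly $|N|$ of the samples for these pairs succeeded. Lemma~\ref{lem:mart} with parameter $\frac12$ gives $|N|\ge1.7|N|-20\log n$, a contradiction.

Hence all final degrees exceed $0.6n$, and all final codegrees are at least $0.2n$. A remaining non-edge would have had $0.2n$ samples and no success. Lemma~\ref{lem:mart}, applied to the samples for this pair, rules that out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every real $y$ we have $\Prb[\zeta\le y]\to\Phi(\sqrt2\,y)$. So the limiting probability that neither Lemma~\ref{lem:lower} nor Lemma~\ref{lem:upper} applies tends to $0$ with $\eps$. It follows that, up to events of probability $o(1)$, the process propagates exactly when $\zeta<x$. In the same sense, it ends with at most $\frac12n^{3/2}-\lambda n^{9/8}$ edges exactly when $\zeta>x+\lambda^2$.
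\end{proof}

\section{Other starting trees}\label{sec:tree}

This section uses only the sampling procedure of Section~\ref{sec:eq} and Lemma~\ref{lem:mart}. A general tree may have several vertices of very large degree. We show that their neighborhoods hardly grow, so that together they generate edges no faster than the center of a star.

Let $p=c/\sqrt n$ with $c<\frac12$. Choose a constant $0<\eta<\frac12$ with $\beta:=c(1+\eta)^2<\frac12$, and put $p'=(1+\eta)p$. The number of samples taken for a pair never exceeds its current codegree. So for a fixed nonnegative weight function $w$ on the pairs, Lemma~\ref{lem:mart} shows that with probability $1-2n^{-10}$, at all times,
\begin{equation}\label{eq:w}
\sum_{e\text{ added}}w(e)\le p'\sum_ew(e)\codeg(e)+O(\max w\cdot\log n).
\end{equation}
We will use $O(n^2)$ weight functions, all determined by $G_0$, and we assume \eqref{eq:w} for each of them.

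Root the tree $G_0$. Call a vertex a {\em hub} if it has at least $n^{0.9}$ children and grandchildren in total. There are at most $2n^{0.1}$ hubs. Let $U$ be the set of the other vertices. For a hub $h$, let $V_h$ be the set of its children in $U$, and put $\alpha_h=|V_h|/n$. The sets $V_h$ are disjoint. A vertex $u\in U$ with $f_u$ children gets the weight
\[ \psi_u=1+\frac{f_u\log n}{\sqrt n}, \]
and we write $\psi(S)=\sum_{u\in S}\psi_u$. Then $\max\psi=\tO(n^{0.4})$ and $\psi(S)\le|S|+\sqrt n\log n$. The tree neighbors of $u$ in $U$ have total weight at most $f_u+\tO(n^{0.4})=o(\sqrt n)\psi_u$.

At a given moment, let $N(v)$ be the set of neighbors of $v$ in $U$. For a hub $h$, let $r_h=\psi(N(h)\setminus V_h)$. Let $\mathcal S$ consist of $U$ and all the sets $U\setminus V_h$, and put $\sigma_S=|S|/n+\eta$.

\begin{CLAIM}\label{cl:tree}
The following hold throughout the process.
\begin{enumerate}
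\item[(i)] $\psi(N(u)\cap S)\le\sigma_S\sqrt n\,\psi_u$ for all $u\in U$ and $S\in\mathcal S$.
\item[(ii)] $\sum_hr_h\le n^{0.95}$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
Both hold initially, since then $N(h)\setminus V_h$ contains at most the parent of $h$. One new edge changes each left-hand side by at most $\max\psi=o(\sqrt n)$. So it suffices to show that whenever (i) and (ii) hold, they hold with the right-hand sides multiplied by some constant smaller than $1$.

For (i), give the pair $uv$ weight $\psi_v$ for each $v\in S\setminus\{u\}$. Splitting the common neighbors into hubs and vertices of $U$, we get
\begin{align*}
\sum_{v\in S\setminus\{u\}}\psi_v\codeg(uv)&\le\sum_h\psi(N(h)\cap S)+\sum_{z\in N(u)}\psi(N(z)\cap S)\\
&\le\psi(S)+n^{0.95}+\sigma_S\sqrt n\,\psi(N(u))\le2(1+\eta)\sigma_Sn\,\psi_u.
\end{align*}
By \eqref{eq:w}, $\psi(N(u)\cap S)\le(2\beta+o(1))\sigma_S\sqrt n\,\psi_u$, as required.

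For (ii), call a pair $uv\subseteq U$ {\em crossing} if no $V_h$ contains both its vertices, and give such a pair weight $\psi_u\psi_v$. Let $Y$ be the total weight of the crossing edges. Let $Y_h$ be the total weight of those with an endpoint in $V_h$, so that $\sum_hY_h\le2Y$.

We first bound $r_h$, using the weights $\psi_v$ on the pairs $hv$ with $v\in U\setminus V_h$. Consider the sum $\sum_v\psi_v\codeg(hv)$. The common neighbors that are hubs contribute at most $\psi(U)+n^{0.95}\le2n$. Those in $V_h$ contribute at most $Y_h$. Those in $N(h)\setminus V_h$ contribute at most $(1+\eta)\sqrt n\,r_h$, by (i). So \eqref{eq:w} gives $r_h\le p'Y_h+\beta r_h+O(\sqrt n)$. Since $\beta<\frac12$ and $2p'\le1/\sqrt n$,
\begin{equation}\label{eq:r}
r_h\le\frac{Y_h}{\sqrt n}+O(\sqrt n).
\end{equation}

Next we bound the sum of $\psi_u\psi_v\codeg(uv)$ over the crossing pairs. A crossing pair inside $N(h)$ has a vertex outside $V_h$. Hence, by (ii) and \eqref{eq:r}, the common neighbors that are hubs contribute at most
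\begin{equation}\label{eq:hub}
\sum_hr_h\psi(N(h))\le\sum_hr_h(\alpha_hn+2n^{0.95})\le\sqrt n\sum_h\alpha_hY_h+o(\sqrt n)Y+O(n^{1.55}).
\end{equation}
Now let $z\in U$ be a common neighbor of a crossing pair $uv$. One of the edges $uz$ and $vz$ is crossing, say $uz$. Fix such an ordered edge $(u,z)$. If $u\in V_h$, then $v\notin V_h$, so by (i) the possible vertices $v$ have total weight at most $(1+\eta-\alpha_h)\sqrt n\,\psi_z$. If $u$ lies in no $V_h$, they have total weight at most $(1+\eta)\sqrt n\,\psi_z$. Summing over $(u,z)$, the common neighbors in $U$ contribute at most
\begin{equation}\label{eq:non}
\sqrt n\Big(2(1+\eta)Y-\sum_h\alpha_hY_h\Big).
\end{equation}
The terms $\sum_h\alpha_hY_h$ in \eqref{eq:hub} and \eqref{eq:non} cancel. The crossing edges of $G_0$ have total weight at most $\psi(U)\max\psi=\tO(n^{1.4})$. Thus \eqref{eq:w} gives
\[ Y\le(2\beta+o(1))Y+\tO(n^{1.4}), \]
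and so $Y=\tO(n^{1.4})$. By \eqref{eq:r}, $\sum_hr_h=\tO(n^{0.9})$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Claim~\ref{cl:tree}(i), the final graph has at most $\frac12(1+\eta)\sqrt n\,\psi(U)\le(\frac34+o(1))n^{3/2}$ edges inside $U$. At most $2n^{1.1}$ edges touch a hub.
\end{proof}

\section{Concluding remarks}\label{sec:last}

Kor\'andi, Peled and Sudakov also expected that for $c<\frac12$, whp all trees fail to propagate simultaneously. Theorem~\ref{thm:tree} does not settle this stronger statement. Our weight functions depend on the tree, and the failure probability is far too large for a union bound over all $n^{n-2}$ trees.

Lubetzky and Peled \cite{LuP} asked for the precise location of the transition for stacked triangulations in random complexes. In dimension $2$ that process is governed by a cubic equation for a three-dimensional array, rather than a quadratic equation for a matrix. It would be interesting to know whether its window is Gaussian as well. The same question can be asked about the processes of Morrison and Noel \cite{MN}.

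\end{document}
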